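\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ini}{\operatorname{in}}
\newcommand{\cA}{\mathscr{A}_{I_0}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the parametrization of Gr\"obner cells in $K[x,y]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Constantinescu used Hilbert--Burch matrices to parametrize the ideals of $K[x,y]$ whose degree reverse lexicographic initial ideal is a given Artinian lex-segment ideal. We give a short and elementary proof of this theorem. The fiber of the parametrization over an ideal is described by one matrix equation, and Euclidean division in $K[y]$ shows that this equation has exactly one solution. The proof works over every field and does not need the lex-segment hypothesis.
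\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an arbitrary field, and equip $R=K[x,y]$ with the degree reverse lexicographic (DRL) order with $x>y$. We write $\ini(f)$ for the largest monomial of a nonzero polynomial $f$, and $\ini(I)$ for the initial ideal of an ideal $I$. The \emph{Gr\"obner cell} of a monomial ideal $I_0$ of finite colength is
\[V(I_0)=\{I\subset R~:~\ini(I)=I_0\}.\]
It is an affine variety, with the coefficients of the reduced Gr\"obner basis as coordinates. The theory of A.~Bia{\l}ynicki-Birula \cite{BB}, applied to the Hilbert scheme of points of the plane, shows that it is an affine space, but does not name coordinates on it.

Explicit coordinates are obtained by perturbing a Hilbert--Burch matrix $X$ of $I_0$. This idea goes back to G.~Ellingsrud and S.~A.~Str{\o}mme \cite{ES1,ES2}; see \cite{Ev} and the introduction of \cite{O} for later corrections to \cite{ES2}. A.~Conca and G.~Valla \cite{CV} found canonical matrices for the lexicographic order, and R.~Homs and A.-L.~Winz \cite{HW} studied a local order. For the DRL order, A.~Constantinescu defined a linear space $\cA$ of matrices over $K[y]$. He proved in \cite[Theorem 3.1]{C} that, if $I_0$ is a lex-segment ideal, taking the ideal of maximal minors of $X+A$ gives a bijection $\cA\to V(I_0)$. His proof of injectivity combines the theorem of \cite{CV} with a block-by-block study of four types of equations. His proof of surjectivity is a separate nested induction on row and column operations. He expected the lex-segment hypothesis to be superfluous. P.~Oszer \cite{O} has since described, by matrices of the same shape, the Bia{\l}ynicki-Birula cells with isolated fixed points at all monomial ideals. That approach is geometric: it uses resultants to map the family to the Hilbert scheme, computes the tangent map, and concludes by the theory of torus actions.

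Our purpose is to give a simpler proof of Constantinescu's theorem (Theorem \ref{main}). We prove it for all $I_0$, though in view of \cite{O} we claim novelty for the proof and not for this generality. Given $I\in V(I_0)$, we take a syzygy matrix $X+B$ of $I$ and show that the preimages $A$ of $I$ are described by
\[(\one+P)(X+A)=(X+B)(\one+P'),\]
where $P$ records a change of generators and $P'$ is a submatrix of $P$. Division with remainder solves the linear part of this equation uniquely, and the other terms are triangular for a natural grading. Injectivity and surjectivity thus follow together from one recursion. We use only determinants, unique factorization and the division algorithm. In particular we need neither the Hilbert scheme, nor the results of \cite{CV,C}, nor the theorems of Buchberger, Schreyer and Hilbert--Burch.

Several ingredients come from earlier work. The use of $t+1$ possibly redundant generators with coefficients in $K[y]$ is due to Conca and Valla, who also normalize by Euclidean division; their matrices are lower triangular, so they can treat one column at a time. Lemmas \ref{minors} and \ref{rows} are variants of steps in \cite{CV,C}. The transition matrix and the cancellation of $x$ leading to \eqref{key} appear, entry by entry, in \cite[Section 3.2]{C}. The grading is the torus grading of \cite{ES1,O}. Lemma \ref{division} takes the place of the tangent space computation in \cite{O}, and passing from a linear to a nonlinear equation by induction on weights is a familiar device, whose geometric form is used there.

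Section 2 contains the notation and the linear lemma, and Section 3 the proof of the theorem. In Section 4 we run the recursion on an example, and in Section 5 we record the consequence for $K[x,y,z]$.

\section{Preliminaries}

Fix a proper monomial ideal $I_0\subset R$ with $\dim_K(R/I_0)<\infty$. Let $t$ be the least exponent with $x^t\in I_0$, and for $0\le i\le t$ let $m_i$ be the least exponent with
\[\mu_i:=x^{t-i}y^{m_i}\in I_0.\]
Then $I_0=(\mu_0,\ldots,\mu_t)$ and $0=m_0\le m_1\le\cdots\le m_t$. With $d_j:=m_j-m_{j-1}$ we have
\begin{equation}\label{mu}
y^{d_j}\mu_{j-1}=x\mu_j\qquad(1\le j\le t).
\end{equation}
The lex-segment ideals are those with all $d_j>0$; we allow $d_j=0$.

The rows of a $(t+1)\times t$ matrix are numbered $0,\ldots,t$ and its columns $1,\ldots,t$, so that our row $i$ is row $i+1$ in \cite{C}. Let $X$ be the matrix of this size with $y^{d_j}$ in position $(j-1,j)$, with $-x$ in position $(j,j)$, and with zeros elsewhere. Let $\cM$ be the space of $(t+1)\times t$ matrices over $K[y]$. Put
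\[u_{i,j}:=\deg(x\mu_j)-\deg(\mu_i)=i+1-j+m_j-m_i.\]
Following \cite{C}, let $\cA$ be the set of those $A=(a_{i,j})\in\cM$ for which
\begin{equation}\label{bounds}
\deg(a_{i,j})\le
\begin{cases}
\min\{u_{i,j}-1,\ d_{i+1}-1\}&\text{if } i<j,\\
\min\{u_{i,j},\ d_j-1\}&\text{if } i\ge j,
\end{cases}
\end{equation}
where $\deg 0=-\infty$. For $A\in\cA$, let $\psi(A)$ be the ideal generated by the $t$-minors of $X+A$.

\subsection{Weights}
We extend the order to Laurent monomials: $x^ay^b<x^cy^e$ if $a+b<c+e$, or if $a+b=c+e$ and $a<c$. This total order is compatible with multiplication.

Let $\cP$ be the space of square matrices $P=(p_{i,j})_{0\le i,j\le t}$ over $K[y]$ whose row $0$ is zero, and write $P'=(p_{i,j})_{1\le i,j\le t}$. A term $cy^k$ in position $(i,j)$ is given the \emph{weight}
\[\frac{y^k\mu_i}{x\mu_j}\quad\text{in a matrix of }\cM,\qquad\qquad
\frac{y^k\mu_i}{\mu_j}\quad\text{in a matrix of }\cP.\]
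For a matrix $C$ in either space, $C_w$ is the matrix formed by its terms of weight $w$. We say that $C$ is \emph{homogeneous of weight $w$} if $C=C_w$, and \emph{small} if all its terms have weight less than $1$. Weights multiply: if $A\in\cM$ and $P\in\cP$ are homogeneous of weights $u$ and $v$, then $PA$ and $AP'$ are homogeneous elements of $\cM$ of weight $uv$.

We call $A\in\cM$ \emph{reduced} if $\deg(a_{i,j})<d_{i+1}$ for $i<j$ and $\deg(a_{i,j})<d_j$ for $i\ge j$. The inequality $y^k\mu_i<x\mu_j$ holds exactly when $k<u_{i,j}$, or when $k=u_{i,j}$ and $i\ge j$. So \eqref{bounds} says that
\[\cA=\{A\in\cM~:~A\text{ is small and reduced}\}.\]

\subsection{Division of matrices}
For $P\in\cP$ set $\delta(P):=PX-XP'$. As row $0$ of $P$ is zero, the terms containing $x$ cancel, and
\[\delta(P)_{i,j}=y^{d_j}p_{i,j-1}-y^{d_{i+1}}p_{i+1,j}.\]
Here and below the summand containing $p_{i+1,j}$ is omitted when $i=t$. Thus $\delta$ is a linear map $\cP\to\cM$, and by \eqref{mu} it preserves weights.

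\begin{lemma}\label{division}
For every $C\in\cM$ there is exactly one pair $(A,P)$, with $A\in\cM$ reduced and $P\in\cP$, such that $C=A+\delta(P)$. If $C$ is homogeneous of weight $w$, then so are $A$ and $P$.
\end{lemma}

\begin{proof}
In a position $(i,j)$ with $i<j$ the requirement is
\[c_{i,j}-y^{d_j}p_{i,j-1}=-y^{d_{i+1}}p_{i+1,j}+a_{i,j},\qquad \deg(a_{i,j})<d_{i+1}.\]
Given $p_{i,j-1}$, division by $y^{d_{i+1}}$ yields exactly one solution $p_{i+1,j},a_{i,j}$. Row $0$ of $P$ is zero, so we can solve these equations for $i=0,1,\ldots,t-1$ in turn. Each $p_{r,s}$ with $1\le r\le s$ is produced exactly once.

In a position $(i,j)$ with $i\ge j$ the requirement is
\[c_{i,j}+y^{d_{i+1}}p_{i+1,j}=y^{d_j}p_{i,j-1}+a_{i,j},\qquad \deg(a_{i,j})<d_j.\]
Given the left side, division by $y^{d_j}$ yields exactly one solution $p_{i,j-1},a_{i,j}$. For $i=t$ the left side is $c_{t,j}$, so we can solve these equations for $i=t,t-1,\ldots,1$ in turn. Each $p_{r,s}$ with $r>s$ is produced exactly once. This proves the first assertion.

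If $C=C_w$, then also $C=A_w+\delta(P_w)$ with $A_w$ reduced. Uniqueness gives $A=A_w$ and $P=P_w$.
\end{proof}

\section{Main theorem}

\begin{theorem}\label{main}
For every proper monomial ideal $I_0\subset K[x,y]$ of finite colength, $\psi$ is a bijection from $\cA$ onto $V(I_0)$.
\end{theorem}

There are two statements to establish:
\begin{enumerate}
\item $\psi$ takes its values in $V(I_0)$.
\item Every $I\in V(I_0)$ has exactly one preimage.
\end{enumerate}

We call a row of polynomials $f=(f_0,\ldots,f_t)$ \emph{adapted} if, for each $i$, all monomials of $f_i-\mu_i$ are smaller than $\mu_i$ and have $x$-degree less than $t$. The $\mu_i$ have distinct $x$-degrees. Hence, if $f$ is adapted and $q_0,\ldots,q_t\in K[y]$ are not all zero, then $\sum q_if_i\ne0$ and
\begin{equation}\label{lead}
\ini\Big(\sum_i q_if_i\Big)=\max_{q_i\neq0}\ \ini(q_i)\mu_i.
\end{equation}
In particular the $f_i$ are linearly independent over $K[y]$. Since $\mu_0$ has the largest $x$-degree, \eqref{lead} remains true when $q_0$ is any element of $R$.

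\subsection{Proof of 1}
The first statement is part of the following lemma.

\begin{lemma}\label{minors}
Let $A\in\cA$, and let $\Delta_i$ be $(-1)^{t-i}$ times the minor of $X+A$ that omits row $i$. Then $\Delta=(\Delta_0,\ldots,\Delta_t)$ is the unique adapted row with $\Delta(X+A)=0$. Moreover $\ini(\psi(A))=I_0$.
\end{lemma}

\begin{proof}
Expanding a determinant with a repeated column gives $\Delta(X+A)=0$. For $A=0$ we have $\Delta_i=\mu_i$. In general, multiply row $i$ by $\mu_i$ and divide column $j$ by $x\mu_j$, for all $i$ and $j$. This turns $X$ into a constant matrix, and $A$ into a matrix all of whose monomials are less than $1$. So each rescaled minor of $X+A$ is the rescaled minor of $X$, a nonzero constant, plus terms less than $1$. Scaling back, all monomials of $\Delta_i-\mu_i$ are smaller than $\mu_i$. Their $x$-degree is less than $t$: for $i=0$ because they are smaller than $x^t$, and for $i\ge1$ because only $t-1$ entries of the submatrix contain $x$. Thus $\Delta$ is adapted.

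Let $g$ be an adapted row with $g(X+A)=0$. Since $X+A$ has rank $t$, there are coprime $a,b\in R$ with $ag=b\Delta$. Then $a$ divides $\Delta_0$ and $\Delta_t$, so $\ini(a)$ divides $x^t$ and $y^{m_t}$, and $a$ is constant. Likewise $b$ is constant. Comparing the coefficients of $x^t$ in $g_0$ and $\Delta_0$ gives $g=\Delta$.

Finally, column $j$ of $\Delta(X+A)=0$ shows that $x\Delta_j\in\sum_{i=0}^tK[y]\Delta_i$ for $1\le j\le t$. Hence $R\Delta_0+\sum_{i=1}^tK[y]\Delta_i$ is closed under multiplication by $x$ and $y$, and so equals $\psi(A)$. Now \eqref{lead} gives $\ini(\psi(A))=I_0$.
\end{proof}

\subsection{Proof of 2}
Fix $I\in V(I_0)$ and an adapted row $f$ with entries in $I$. Such a row exists: subtract from each $\mu_i$ its normal form modulo $I$. Any adapted row with entries in $I$ is a Gr\"obner basis of $I$, and therefore generates $I$. We write $\one$ for an identity matrix.

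\begin{lemma}\label{rows}
\textup{(a)} There is a small $B\in\cM$ with $f(X+B)=0$.

\textup{(b)} The adapted rows with entries in $I$ are the rows $f(\one+P)$ with $P\in\cP$ small.
\end{lemma}

\begin{proof}
Let $h\in I$ be nonzero with $\deg_xh\le t$. Then $\ini(h)=y^k\mu_i$ for some $i$ and some $k\ge0$. Subtracting a scalar multiple of $y^kf_i$ lowers the initial monomial and keeps the $x$-degree at most $t$. By induction, $h=\sum q_if_i$ with $q_i\in K[y]$. By \eqref{lead}, $\ini(q_i)\mu_i\le\ini(h)$ whenever $q_i\ne0$. Also $q_0$ is the coefficient of $x^t$ in $h\in K[y][x]$.

(a) Apply this to $h=xf_j-y^{d_j}f_{j-1}$, whose monomials are smaller than $x\mu_j$ by \eqref{mu}, and take the $q_i$ as column $j$ of $B$. (If $h=0$, take the zero column.)

(b) If $g$ is an adapted row with entries in $I$, apply it to $h=g_j-f_j$, and take the $q_i$ as column $j$ of $P$. The monomials of $h$ are smaller than $\mu_j$ and have $x$-degree less than $t$, so $P$ is small and its row $0$ is zero. Conversely, if $P\in\cP$ is small, the monomials of $\sum_{i\ge1}p_{i,j}f_i$ have these two properties, so $f(\one+P)$ is adapted.
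\end{proof}

Fix $B$ as in (a), and let $A\in\cA$. By Lemma \ref{minors}, $\psi(A)=I$ if and only if $g(X+A)=0$ for some adapted row $g$ with entries in $I$. By (b), these rows are the $g=f(\one+P)$ with $P\in\cP$ small. Since $f(X+B)=0$,
\begin{align*}
g(X+A)&=f\,\big[(\one+P)(X+A)-(X+B)(\one+P')\big]\\
&=f\,\big[A+\delta(P)-B-BP'+PA\big].
\end{align*}
The last bracket has entries in $K[y]$, and the $f_i$ are linearly independent over $K[y]$. So $\psi(A)=I$ if and only if there is a small $P\in\cP$ with
\begin{equation}\label{key}
A+\delta(P)=B+BP'-PA.
\end{equation}

It remains to see that \eqref{key} has exactly one solution $(A,P)$ with $A$ small and reduced and $P$ small. Let $W$ be the set of weights less than $1$ that occur in $\cM$ or in $\cP$. It is finite, because in each position the condition of having weight less than $1$ bounds the exponent of $y$. For small $A$ and $P$ both sides of \eqref{key} are small, so \eqref{key} is equivalent to the system
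\begin{equation}\label{recursion}
A_w+\delta(P_w)=B_w+\sum_{\substack{u,v\in W\\ uv=w}}\big(B_uP_v'-P_vA_u\big)\qquad(w\in W).
\end{equation}
If $uv=w$ and $u,v<1$, then $u,v>w$. Run through $W$ in decreasing order. When $w$ is reached, the right side of \eqref{recursion} is already known and is homogeneous of weight $w$. By Lemma \ref{division} there is exactly one choice of $A_w$ and $P_w$ with $A_w$ reduced, and both are homogeneous of weight $w$. Hence the system has exactly one solution, and $I$ has exactly one preimage. \qed

\begin{remark}
Take for $f$ the row given by normal forms. Then $f$ and $B$ are computed from the reduced Gr\"obner basis of $I$ by dividing by polynomials with leading coefficient $1$, and the decomposition in Lemma \ref{division} is $K$-linear. So \eqref{recursion} expresses $\psi^{-1}$ by polynomials in the coordinates of $V(I_0)$, and $\psi$ is an isomorphism of varieties.
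\end{remark}

\section{An example}

Let $I=(x^2+y^2,\ y^2-x)$. Its initial ideal $I_0=(x^2,y^2)$ is not a lex-segment ideal. Here $t=2$, $(\mu_0,\mu_1,\mu_2)=(x^2,xy^2,y^2)$ and $(d_1,d_2)=(2,0)$. We may start from
\[f=(x^2+y^2,\ xy^2+y^2,\ y^2-x),\qquad
X+B=\begin{pmatrix}y^2&-1\\-x&1\\-y^2&-x\end{pmatrix}.\]
In terms of matrix units, $B=-y^2E_{2,1}-E_{0,2}$, which is small but not reduced. We have $\delta(E_{2,0})=y^2E_{2,1}$ and $\delta(E_{2,1})=E_{2,2}-E_{1,1}$. The right side of \eqref{recursion} is nonzero for four weights, listed in decreasing order:
\[
\begin{array}{c|c|c|c}
w&\text{right side}&A_w&P_w\\ \hline
\rule{0pt}{2.5ex}y^2/x^2&-y^2E_{2,1}&0&-E_{2,0}\\
x/y^2&-E_{0,2}&-E_{0,2}&0\\
1/x&-E_{2,2}&-E_{1,1}&-E_{2,1}\\
1/y^2&E_{0,1}&E_{0,1}&0
\end{array}
\]
Adding the components, we obtain the canonical matrix of $I$ and its row of signed minors:
\[X+A=\begin{pmatrix}y^2+1&-1\\-x-1&1\\0&-x\end{pmatrix},\qquad
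f(\one+P)=(x^2+x,\ xy^2+x,\ y^2-x).\]

\section{Ideals in $K[x,y,z]$}

The passage to three variables is that of \cite[Section 6]{C}, and it too needs no lex-segment hypothesis. Give $S=K[x,y,z]$ the DRL order with $x>y>z$. For $A\in\cA$, let $A^{hom}$ be obtained by replacing each term $cy^k$ in position $(i,j)$ by $cy^kz^{u_{i,j}-k}$.

\begin{corollary}
Sending $A$ to the ideal of $t$-minors of $X+A^{hom}$ is a bijection from $\cA$ onto the set of homogeneous ideals $J\subset S$ with $\ini(J)=I_0S$.
\end{corollary}

\begin{proof}
For an ideal $I\subset R$, the nonzero forms in its homogenization $I^{hom}$ are the $z^sh^{hom}$ with $0\neq h\in I$ and $s\ge0$. Since $\ini(h^{hom})=\ini(h)$, we have $\ini(I^{hom})=\ini(I)S$. Conversely, let $J$ be homogeneous with $\ini(J)=I_0S$. Multiplication by $z$ preserves the set of monomials outside $I_0S$, so $z$ is not a zero divisor on $S/J$. Hence $J=I^{hom}$ for a unique ideal $I\subset R$, obtained by setting $z=1$. Thus homogenization is a bijection from $V(I_0)$ onto the set in the statement.

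The $i$th signed minor of $X+A^{hom}$ is a form of degree $\deg\mu_i$ which becomes $\Delta_i$ for $z=1$, so it is $\Delta_i^{hom}$. These forms lie in $\psi(A)^{hom}$ and their initial monomials generate its initial ideal $I_0S$, so they generate $\psi(A)^{hom}$. The claim now follows from Theorem \ref{main}.
\end{proof}

\end{document}
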